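\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1.1in, right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title[Gradings of Noetherian rings]{A short proof of the finite rank criterion for gradings of Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

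\begin{abstract}
We give a short proof of Meng's theorem that a torsion-free abelian group $G$ is generated by the support of a Noetherian graded ring exactly when $G$ has finite rank. The ring is obtained from the polynomial ring $k[x_g, g\in G]$, with $\deg x_g=g$, by inverting the nonzero homogeneous elements. The proof works over every field $k$ and allows $G$ to have torsion.
\end{abstract}

\maketitle

\section{Introduction}
Rings in this note are commutative and unital, and $(G,+)$ is an abelian group.

A $G$-grading of a ring $R$ is a decomposition $R=\bigoplus_{g\in G}R_g$ into additive subgroups with $R_gR_h\subset R_{g+h}$. Its support $\Supp(R)$ is the set of $g$ with $R_g\neq0$, and $\Z\Supp(R)$ denotes the subgroup that this set generates. The rank of $G$ is $\rank_\Z G=\dim_\Q(\Q\otimes_\Z G)$.

Goto and Yamagishi \cite{GY} proved that a Noetherian ring $R$ graded by a finitely generated group is a finitely generated $R_0$-algebra. They also showed that this fails for general groups, by grading a field with an infinite torsion group. The torsion-free case came up in Meng's work on graded irreducible ideals \cite{Meng18}, which asks the following.

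\begin{question}\label{question}
If a torsion-free abelian group is generated by the support of a Noetherian graded ring, must it be finitely generated?
\end{question}

In \cite[Theorem 1.3]{Meng25}, Meng showed that the answer is no, and that the correct condition is finiteness of the rank. Our purpose is to give a simpler proof of that theorem. We obtain it in the following form, which drops two hypotheses of \cite{Meng25}: that $G$ is torsion-free, and that the base field of the general construction has characteristic $0$.

\begin{theorem}\label{main}
Let $G$ be any abelian group and $k$ any field.
\begin{enumerate}
\item (See Theorem \ref{finite}) Every Noetherian $G$-graded ring $R$ satisfies $\rank_\Z\Z\Supp(R)<\infty$.
\item (See Theorem \ref{construction} and Corollary \ref{existence}) If $G$ has finite rank, then some Noetherian $G$-graded domain $F$ with $k\subset F_0$ has $\Supp(F)=G$.
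\end{enumerate}
\end{theorem}

The only earlier proof we know is the one in \cite{Meng25}, and most of its length goes into part (2). There a $\Q^d$-graded ring is built from a Laurent polynomial ring by adjoining an infinite sequence of radicals. A double induction, which tracks fields of definition and uses an irreducibility criterion for $T^p-a$, shows that prime ideals eventually stay prime along this tower. Two descent arguments then remove a hypothesis on roots of unity and pass from $\Q^d$ to $G$.

We work instead with a localization of a polynomial ring in infinitely many variables. Adjoining a variable always keeps a prime ideal prime, so the tower, the irreducibility criterion, the inductions and the descents all disappear. What we keep from Meng's proof is the use of Cohen's theorem and of integrality over a Laurent polynomial ring. Meng's rings turn out to be instances of our construction written in other coordinates (Remark \ref{comparison}).

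Noetherian localizations of infinite polynomial rings are classical; see Nagata's example \cite[Appendix, Example 1]{Nagata} and the paper \cite{GH79} of Gilmer and Heinzer. Our argument adapts the known principle that a prime of finite height in a polynomial ring over a field is extended from finitely many variables; see \cite{GH98} for a study of such primes. We prove what we need directly. For part (1) we follow \cite[Theorem 2.7]{Meng25} in reducing to a graded field and considering a chain of ideals generated by binomials. A maximal counterexample replaces the graded prime filtration, and one explicit map, modeled on the augmentation of a group ring, replaces the regrading, the structure theory of graded fields and the purity argument.

The polynomial description also shortens the application to principal ideal domains in \cite[Proposition 4.10]{Meng25}, where $G=\Q$ and $k$ is uncountable of characteristic $0$.

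\begin{theorem}[See Proposition \ref{pid}]
For every field $k$ and every noncyclic subgroup $G\subset\Q$, the ring constructed for Theorem \ref{main}(2) is a non-Euclidean PID.
\end{theorem}

The note is arranged as follows. Section 2 proves part (1) of Theorem \ref{main}. Section 3 collects three facts on prime ideals. Section 4 uses them to prove part (2), and then gives the comparison with Meng's rings and the application. The results of \cite{Meng25} on group cohomology and Hilbert series are not treated here.

\section{Rank of the support}
We begin with some standard terminology; see \cite{AA} for more on homogeneous fraction fields.

\begin{definition}
Let $R$ be a nonzero $G$-graded ring and $S$ its set of nonzero homogeneous elements.
\begin{enumerate}
\item $R$ is a \emph{graded field} if every element of $S$ is a unit. In this case $R_0$ is a field.
\item If $S$ is closed under multiplication, we put $\Frac^h(R)=S^{-1}R$, graded by $\deg(a/s)=\deg a-\deg s$ for $a,s\in S$. This ring is nonzero because $0\notin S$, and it is a graded field.
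\end{enumerate}
\end{definition}

By the rank of a subset of $G$ we mean the rank of the subgroup it generates. Translates and finite unions of sets of finite rank have finite rank, and a set of infinite rank contains an infinite $\Z$-linearly independent sequence.

\begin{theorem}\label{finite}
The support of a Noetherian $G$-graded ring $R$ has finite rank.
\end{theorem}
\begin{proof}
Suppose not. Choose a homogeneous ideal $I$ maximal among those for which $\Supp(R/I)$ has infinite rank, and replace $R$ by $R/I$. Now $\Supp(R/aR)$ has finite rank for every homogeneous $a\neq0$. If $a,b$ were nonzero homogeneous elements with $ab=0$, then multiplication by $a$ would map $R/bR$ onto $aR$, and
\[
\Supp(R)\subset\Supp(R/aR)\cup\bigl(\deg a+\Supp(R/bR)\bigr)
\]
would have finite rank. Hence $F=\Frac^h(R)$ is defined. It is Noetherian, being a localization of $R$.

Choose nonzero homogeneous $x_1,x_2,\ldots\in R$ with linearly independent degrees $e_1,e_2,\ldots$. They become units in $F$. As $F$ is Noetherian, for some $n$ the element $1-x_{n+1}$ lies in $J=(1-x_1,\ldots,1-x_n)F$. Define an additive map $\varepsilon:F\to F_0$ by setting, for $a\in F_g$,
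\[
\varepsilon(a)=
\begin{cases}
a\,x_1^{-m_1}\cdots x_n^{-m_n}&\text{if } g=m_1e_1+\cdots+m_ne_n\text{ with } m_i\in\Z,\\
0&\text{if } g\notin\Z e_1+\cdots+\Z e_n.
\end{cases}
\]
The $m_i$ are unique by linear independence. We have $\varepsilon(x_ia)=\varepsilon(a)$ for all $a\in F$ and $i\leq n$, so $\varepsilon(J)=0$. But $\varepsilon(1-x_{n+1})=1$, a contradiction.
\end{proof}

\section{Lemmas on prime ideals}
Besides the Hilbert basis theorem, the construction uses the following two textbook results.

\begin{lemma}[Cohen \cite{Cohen}]\label{cohen}
A ring in which every prime ideal is finitely generated is Noetherian.
\end{lemma}

\begin{lemma}[Incomparability, {\cite[Corollary 5.9]{AM}}]\label{inc}
Let $B\subset F$ be an integral extension of rings. If $Q\subset P$ are prime ideals of $F$ with $Q\cap B=P\cap B$, then $Q=P$.
\end{lemma}

The next observation takes the place of the analysis of radical extensions in \cite{Meng25}.

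\begin{lemma}\label{extend}
Let $k$ be a field, $X$ a set of indeterminates, and $F=S^{-1}k[X]$ for a multiplicative set $S$ not containing $0$. If $P$ is a prime ideal of $F$ and $Y\subset X$ is finite, then $(P\cap k[Y])F$ is a finitely generated prime ideal of $F$.
\end{lemma}
\begin{proof}
The prime $\p=P\cap k[Y]$ is finitely generated since $k[Y]$ is Noetherian. The ideal $\p k[X]$ is prime, because
\[
k[X]/\p k[X]=(k[Y]/\p)[X\setminus Y]
\]
is a polynomial ring over a domain. It lies in $P$, so it does not meet $S$. Hence its localization $\p F$ is prime.
\end{proof}

\section{Construction of Noetherian graded fields}
Fix a field $k$ and an abelian group $G$ of finite rank $d$. Let $X$ be a set of indeterminates, each assigned a degree in $G$, such that these degrees generate $G$. For instance, one may take $X=\{x_g: g\in G\}$ with $\deg x_g=g$. With $k$ in degree $0$, the polynomial ring $k[X]$ is a $G$-graded domain. We set
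\[
F=\Frac^h(k[X]).
\]
Thus $F$ is a domain and a graded field. Every $g\in G$ is the degree of a Laurent monomial in $X$, so $\Supp(F)=G$.

\begin{theorem}\label{construction}
The ring $F$ is Noetherian.
\end{theorem}
\begin{proof}
Choose nonzero homogeneous $t_1,\ldots,t_d\in F$ with linearly independent degrees, and let $B=F_0[t_1^{\pm1},\ldots,t_d^{\pm1}]$. Since $F_0$ is a field, $B$ is Noetherian. As $G$ has rank $d$, each $g\in G$ satisfies a relation $ng=\sum m_i\deg t_i$ with $n\geq1$ and $m_i\in\Z$. For $u\in F_g$ this gives $u^n\in F_0\,t_1^{m_1}\cdots t_d^{m_d}\subset B$. So $F$ is integral over $B$.

Let $P$ be a prime ideal of $F$. Write generators of the ideal $P\cap B$ of $B$ as $a_1/s_1,\ldots,a_r/s_r$, where $a_i,s_i\in k[X]$ and the $s_i$ are nonzero and homogeneous. Let $Y$ be the finite set of variables that occur in $a_1,\ldots,a_r$. By Lemma \ref{extend}, $Q=(P\cap k[Y])F$ is a finitely generated prime ideal. It contains each $a_i$, so
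\[
P\cap B\subset Q\subset P.
\]
Thus $Q\cap B=P\cap B$, and $P=Q$ by Lemma \ref{inc}. So every prime of $F$ is finitely generated, and Lemma \ref{cohen} applies.
\end{proof}

This finishes the proof of Theorem \ref{main}. We can also recover the description of the degree zero part given in \cite[Corollary 4.8]{Meng25}.

\begin{corollary}\label{existence}
There is a Noetherian graded field $F$ with support $G$ such that $F_0$ is purely transcendental over $k$. If $G$ is countable, in particular if it is torsion-free, we can take $F_0=k(\alpha_i,i\in\N)$ with the $\alpha_i$ algebraically independent.
\end{corollary}
\begin{proof}
Take $F$ as above. The Laurent monomials of degree $0$ form a subgroup $N$ of the free abelian group on $X$, so $N$ has a basis $\{\alpha_i\}$. Distinct monomials in the $\alpha_i$ are distinct Laurent monomials in $X$, so the $\alpha_i$ are algebraically independent over $k$. A nonzero element of $F_0$ is a quotient of two homogeneous polynomials of the same degree. Dividing both by a monomial of that degree shows that $F_0=k(\{\alpha_i\})$.

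If $G$ is countable, let $X$ have countably infinitely many variables of each degree. Then $N$ is countable of infinite rank, so its basis is countably infinite. Finally, a torsion-free group of rank $d$ embeds in $\Q^d$ and is therefore countable.
\end{proof}

\begin{remark}
Taking $G=\Z[1/q]$ and $k$ of characteristic $p\neq q$ covers the case that \cite[Remark 4.6]{Meng25} identifies as an obstacle for the method used there.
\end{remark}

\begin{remark}\label{comparison}
The graded field $R(k,d)$ of \cite[Section 4]{Meng25} is the union of the Laurent polynomial rings $K[t_{1,i}^{\pm1},\ldots,t_{d,i}^{\pm1}]$, $i\geq1$, over the rational function field $K=k(\alpha_{j,i},1\leq j\leq d,i\geq1)$. The inclusions are given by
\[
t_{j,i+1}^{p_i}=\alpha_{j,i+1}t_{j,i}
\]
for suitable primes $p_i$. Instead of solving this equation for $t_{j,i+1}$, solve it for $\alpha_{j,i+1}$. It shows that the $d(n+1)$ elements $\alpha_{j,1},t_{j,1},\ldots,t_{j,n}$ generate the same field over $k$ as the $d(n+1)$ algebraically independent elements $\alpha_{j,1},\ldots,\alpha_{j,n},t_{j,n}$. Hence the set $X$ of all $\alpha_{j,1}$ and all $t_{j,i}$ is algebraically independent over $k$. The subring $\Frac^h(k[X])$ of $R(k,d)$ contains $K$ and all $t_{j,i}^{\pm1}$, so it equals $R(k,d)$. Thus Theorem \ref{construction} also proves that $R(k,d)$ is Noetherian, which is \cite[Theorem 4.1 and Corollary 4.4]{Meng25}.
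\end{remark}

We close with the application in rank one. As in \cite{Meng25}, we use the universal side divisor argument, which is due to Motzkin \cite{Motzkin}.

\begin{proposition}\label{pid}
The ring $F$ is a UFD of dimension $d$. If $G$ is a noncyclic subgroup of $\Q$, then $F$ is a PID which is not Euclidean.
\end{proposition}
\begin{proof}
As a localization of the UFD $k[X]$, the ring $F$ is a UFD. In the proof of Theorem \ref{construction}, distinct monomials in the $t_i$ have distinct degrees, so $B$ is a Laurent polynomial ring in $d$ variables over $F_0$. By integrality, $\dim F=\dim B=d$.

Now let $G\subset\Q$ be noncyclic. Then $F$ is a one-dimensional UFD, hence a PID. Comparing highest and lowest degrees in a product shows that every unit of $F$ is homogeneous. Suppose $F$ has a Euclidean function, and let $f$ be a nonzero nonunit on which it is smallest. Any remainder on division by $f$ is zero or a unit, so it is homogeneous.

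The degrees occurring in $f$ generate a cyclic subgroup $H\neq G$. Choose $g\in G\setminus H$ and $0\neq x\in F_g$. Dividing $1+x$ by $f$ gives a homogeneous $u$ with $1+x-u\in fF$. For the induced $G/H$-grading, $f$ is homogeneous, so $fF$ contains every component of $1+x-u$. The elements $1$ and $x$ have different degrees in $G/H$, and $u$ contributes to at most one degree. Hence $1$ or $x$ lies in $fF$. Both are units, which contradicts the choice of $f$.
\end{proof}

\end{document}
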